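\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\DeclareMathOperator{\lk}{Lk}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\Fill}{Fill}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Folding and thickening for non-positively curved cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stallings used folds to represent subgroups of free groups by immersions of graphs.
Ben-Zvi, Kropholler and Lyman extended this to non-positively curved cube complexes:
a generating set for a subgroup can be completed to a canonical local isometry,
in finite time if the set is finite and the subgroup is convex cocompact.
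We give an elementary proof of their theorem.
It works with labelled graphs and uses only the flag condition and covering space theory.
\end{abstract}

\section{Introduction}

Stallings's method \cite{Stallings} rests on two facts about graphs.
Any map of graphs can be folded until it is an immersion,
and any immersion can be enlarged to a covering by repeatedly hanging on the edges that it lacks.

Dani--Levcovitz \cite{DL} adapted the first fact to right-angled Coxeter groups.
They build a \emph{completion} of a subgroup by means of folds, cube attachments
and cube identifications.
Ben-Zvi, Kropholler and Lyman \cite{BKL} did the same over a
non-positively curved cube complex $Y$.
Their proof passes to the universal cover $\tilde Y$. It uses the convex embedding
theorem for local isometries \cite[Prop.~II.4.14]{BH}, hyperplanes, Sageev's construction,
Roller duality, and Haglund's theorem on convex hulls \cite[Theorem H]{Haglund}.
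Our aim is to show that the second fact about graphs also generalizes,
by a direct construction, and that it replaces all of these tools.

Let $(Y,q)$ be a connected, based, non-positively curved cube complex.
Let a generating set $S$ of a subgroup $H\le\pi_1(Y,q)$ be given by a cubical map
$\iota\colon(\Gamma_S,p)\to(Y,q)$ from a connected graph, which is finite when $S$ is.
A \emph{factorization} of $\iota$ is a pair of based cubical maps
\[ \Gamma_S\longrightarrow W\longrightarrow Y \]
with composite $\iota$, where $W$ is a connected non-positively curved cube complex
and $W\to Y$ is a local isometry whose image on fundamental groups is $H$.

\begin{thm}[{\cite[Theorem 1.1]{BKL}}]\label{main}
With this notation, the following hold.
\begin{enumerate}
\item There is a factorization $X_H$ that embeds in every factorization,
compatibly with the maps from $\Gamma_S$ and to $Y$.
It is unique up to unique isomorphism, and every completion of $\iota$
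in the sense of \cite{BKL} is isomorphic to it.
\item There is an algorithm with input $\iota$ that produces $X_H$ in the limit.
\item Suppose that $S$ is finite, $Y$ is locally finite, and $H$ is quasi-convex,
that is, acts cocompactly on a nonempty convex subcomplex of $\tilde Y$.
Then $X_H$ is compact and the algorithm halts.
\end{enumerate}
\end{thm}

This wording makes two conventions of \cite{BKL} explicit.
The cover $Y_H=\tilde Y/H$ is always a factorization, so uniqueness cannot refer to
all factorizations. It refers to completions, as in \cite[Theorem 4.2]{BKL}.
Also, the proofs in \cite{BKL} assume that $Y$ is compact.
We assume local finiteness only in (3), where it cannot be dropped (Remark~\ref{locfin}).

Our algorithm acts on graphs and has two moves:
\begin{enumerate}
\item \emph{Folding}, exactly as for free groups, and
\item \emph{Square Attachment}, which adds the boundary of a square
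when two consecutive sides are already there.
\end{enumerate}
Cubes are filled in once, at the end.
Call a graph \emph{saturated} if neither move applies to it.
A map to a saturated graph survives both moves, and this gives uniqueness.
For compactness we write down a \emph{thickening} $X^+$ of a saturated graph $X$,
which supplies the edges that $X$ lacks.
One application of the flag condition shows that $X^+$ is saturated.
The union of $X\subset X^+\subset X^{++}\subset\dotsb$ is therefore the $1$-skeleton of a cover.
This shows both that $X_H$ embeds in $Y_H$ and, in case (3),
that a finite saturated subgraph of $Y_H$ confines it.

Several of these ideas have earlier sources.
Alternately folding a graph and attaching relators goes back to coset enumeration;
see Stephen \cite{Stephen} and Kharlampovich--Miasnikov--Weil \cite{KMW}.
Genevois--Guerch--Tessera \cite{GGT} use universal properties
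to fold hyperplanes of median graphs.
Haglund--Wise explain how squares determine the higher cubes \cite[\S2.1]{HW08},
and $X^+$ is a graph version of their cubical thickening \cite[\S4]{HW12}.
The closest argument to our proof of (3) is Shepherd's \cite[Lemma 2.21]{Shepherd},
which thickens a convex subcomplex of $\tilde Y$ until it contains the basepoint.
Universal covers are built layer by layer in \cite{Osajda,BCCGO}.
The saving here comes from defining $X^+$ by a formula in the links of $Y$,
before $X$ is known to embed anywhere.
The embedding is then a conclusion, and the global geometry of $\tilde Y$ is not needed.

\section{A Completion by Graphs}

Non-positive curvature of $Y$ means that the link $\lk(y)$ of each vertex
is a flag simplicial complex.
A cubical map is a \emph{local isometry} if it embeds each link as a full subcomplex.
Edges are oriented, and $\bar a$ is the reverse of $a$.
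The vertices of $\lk(y)$ are the edges leaving $y$,
and we regard a simplex as a set of such edges, possibly empty.
A simplex $\tau$ determines a unique cubical map
\[ Q_\tau=[0,1]^\tau\longrightarrow Y \]
taking the origin to $y$ and the $a$-axis to $a$ for each $a\in\tau$.
This map need not be injective.
The vertices of $Q_\tau$ are the indicator vectors $1_\sigma$ of the subsets $\sigma\subset\tau$.
If $a$ and $b$ are adjacent in $\lk(y)$, let $b^a$ be the image of the side of
$Q_{\{a,b\}}$ that leaves $1_{\{a\}}$ parallel to the $b$-axis.

All our graphs come with a cubical map to $Y$, and all maps between them
commute with the maps to $Y$. The image of an edge in $Y$ is its \emph{label}.
A graph is \emph{folded} if distinct edges with the same origin have distinct labels.
Following edge paths gives the usual rigidity property.
\begin{enumerate}
\item[(R)] Two maps from a connected graph to a folded graph
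that agree at a vertex are equal.
\end{enumerate}
Let $v$ be a vertex over $y$ in a folded graph $X$.
A vertex $a$ of $\lk(y)$ is \emph{present} at $v$ if it labels an edge leaving $v$,
whose endpoint we then call $va$. Otherwise $a$ is \emph{missing} at $v$.
We say that $Q_\tau$ \emph{lifts at $v$} if its $1$-skeleton has a map to $X$
sending the origin to $v$.

\begin{defn}
A graph is \emph{saturated} if it is folded and $Q_{\{a,b\}}$ lifts at $v$
whenever $a$ and $b$ are present at $v$ and adjacent in the link.
\end{defn}

Applying the definition at $v$ and at $va$ gives the following.
\begin{enumerate}
\item[(P)] In a saturated graph, let $a$ be present at $v$ and let $b$ be adjacent to $a$.
Then $b$ is present at $v$ if and only if $b^a$ is present at $va$.
\end{enumerate}

Given a saturated graph $X$, form a cube complex $\Fill(X)$ over $Y$ as follows.
For $n=2,3,\dotsc$ and each $n$-cube $[0,1]^n\to Y$, attach one copy of $[0,1]^n$
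for each lift of its $1$-skeleton to $X$. Its proper faces are already in place.
A map of saturated graphs carries lifts to lifts, so it extends uniquely to the fillings,
and an injective map has an injective extension.

\begin{lem}\label{fill}
Let $X$ be saturated. If every vertex of a simplex $\tau$ is present at $v$,
then $Q_\tau$ lifts at $v$.
The complex $\Fill(X)$ is non-positively curved, and $\Fill(X)\to Y$ is a local isometry.
Every local isometry to $Y$ arises in this way from its $1$-skeleton.
\end{lem}

\begin{proof}
Write $Q_\tau=Q_\sigma\times[0,1]$, and lift $Q_\sigma\times\{0\}$ by induction.
If the vertical edge at one end of an edge $e$ of $Q_\sigma$ lifts,
then saturation lifts the boundary of $e\times[0,1]$, including the other vertical edge.
The vertical edge at the origin lifts, so all these squares do.
The lifts agree along vertical edges because $X$ is folded. Thus $Q_\tau$ lifts.

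This lift is unique by (R). Hence the link of $v$ in $\Fill(X)$ maps isomorphically onto
the full subcomplex of $\lk(y)$ spanned by the present edges,
and a full subcomplex of a flag complex is flag.
Conversely, a local isometry $W\to Y$ has exactly one corner of a cube at $v$
over each simplex of present edges.
So $W^{(1)}$ is saturated and $W=\Fill(W^{(1)})$.
\end{proof}

We may therefore work with graphs from now on. Here are the two moves.

\paragraph{Folding}
Identify two edges that have the same origin and the same label.
To \emph{fold} a graph is to do this until it is folded.
For a finite graph this takes finitely many steps.
For an infinite one, identify all such pairs at once, repeat, and take the direct limit.

\paragraph{Square Attachment}
Suppose that $a$ and $b$ are present at $v$ and adjacent, but $Q_{\{a,b\}}$ does not lift at $v$.
Attach a copy of the $4$-cycle $\partial Q_{\{a,b\}}$ by gluing its origin to $v$.

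\medskip
Let $X_0$ be the result of folding $\Gamma_S$.
Obtain $X_{n+1}$ from $X_n$ by making all square attachments available in $X_n$
and then folding. The algorithm halts if some $X_n$ is saturated,
in which case the sequence is constant from there on.
Let $\hat X$ be the direct limit of $X_0\to X_1\to\dotsb$, a connected graph, and put
\[ X_H=\Fill(\hat X). \]

\begin{thm}\label{completion}
The graph $\hat X$ is saturated, and every map from $\Gamma_S$ to a saturated graph
factors uniquely through $\hat X$. The complex $X_H$ is a factorization of $\iota$.
If $\Gamma_S$ and $\hat X$ are finite, then the algorithm halts.
\end{thm}

\begin{proof}
Two edges of $\hat X$ with a common origin come from two such edges in some $X_n$.
If their labels are equal, they coincide in $X_n$.
If their labels are adjacent, the square lifts in $X_{n+1}$. So $\hat X$ is saturated.

A map to a saturated graph descends through folds because the target is folded.
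It extends over an attached $4$-cycle because $a$ and $b$ are present at the image of $v$.
It therefore passes to $\hat X$, uniquely by (R).
Applying this to the based lift of $\iota$ to $Y_H^{(1)}$
gives maps $\Gamma_S\to X_H\to Y_H$.
Thus the image of $\pi_1(X_H)$ both contains $H$ and lies in $H$.
By Lemma~\ref{fill}, $X_H$ is a factorization.

If $\Gamma_S$ is finite, then each round is a finite computation.
If $\hat X$ is finite too, its vertices, edges and incidences are all realized in some $X_n$,
so the map $r\colon X_n\to\hat X$ has a based section $s$.
By (R), $sr$ is the identity of $X_n$. Hence $X_n\cong\hat X$ is saturated.
\end{proof}

If $S$ is an infinite list of loops, one can keep every stage finite
by attaching the $n$th loop only in the $n$th round.
The first two paragraphs of the proof still apply, so the limit is the same.

\section{Constructing the Cover by Thickening}

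Let $X$ be a saturated graph.
We will add one vertex for each cube of $Y$ that points away from $X$
in all of its directions, namely the far corner of that cube.

\paragraph{Opposite Corners}
Let $\sigma$ be a simplex of $\lk(y)$, and let $z\in Y$ be the image of $1_\sigma$.
The star $\st(\sigma)$ consists of the simplices containing $\sigma$ and their faces.
For a vertex $a$ of $\st(\sigma)$, let $\lambda_\sigma(a)\in\lk(z)$ be the image of the edge
of $Q_{\sigma\cup\{a\}}$ that leaves $1_\sigma$ parallel to the $a$-axis.
Put $\sigma^*=\lambda_\sigma(\sigma)$.
For a simplex $\tau\supset\sigma$, reflecting the $\sigma$-coordinates turns $Q_\tau$ into
$Q_{\lambda_\sigma(\tau)}$, and reflecting again recovers $Q_\tau$.
The same holds starting from $\sigma^*$. Therefore
\begin{equation}\label{star}
\lambda_\sigma\colon\st(\sigma)\longrightarrow\st(\sigma^*)
\quad\text{is a simplicial isomorphism,}
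\end{equation}
with inverse $\lambda_{\sigma^*}$.
In words, the cubes containing a given cube can be listed from either of two opposite corners.

\paragraph{The Thickening}
A vertex of $X^+$ is a pair $(v,\sigma)$, where $v$ is a vertex of $X$ and
$\sigma$ is a simplex of edges missing at $v$. It lies over the image of $1_\sigma$.
For each vertex $a$ of $\st(\sigma)$, there is an edge $(v,\sigma,a)$
with origin $(v,\sigma)$ and label $\lambda_\sigma(a)$. Its reverse is
\[
\overline{(v,\sigma,a)}=
\begin{cases}
(v,\ \sigma\mathbin{\triangle}\{a\},\ a) & \text{if $a$ is missing at $v$,}\\
(va,\ \sigma^a,\ \bar a) & \text{if $a$ is present at $v$.}
\end{cases}
\]
Here $\triangle$ is symmetric difference, and $\sigma^a=\{b^a : b\in\sigma\}$
is a simplex of edges missing at $va$ by (P).
In each case the two triples describe one edge of $Q_{\sigma\cup\{a\}}$
with its two orientations.
So reversal is an involution that reverses labels, and $X^+$ is a graph over $Y$.

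We regard $X$ as a subgraph of $X^+$ by $v\mapsto(v,\varnothing)$.
In $X^+$, no edge is missing at any vertex of $X$.
If $X$ is connected then so is $X^+$,
and if $X$ is finite and $Y$ is locally finite then $X^+$ is finite.
For example, if $Y$ is a graph we have simply hung on the missing edges.
If $Y$ is a torus made of one square and $X$ is a point, then $X^+$ is a $2\times2$ grid.

\begin{lem}\label{thick}
The graph $X^+$ is saturated, and every map $\varphi\colon X\to Y_H^{(1)}$ extends to $X^+$.
\end{lem}

\begin{proof}
We first check that, for $v$ over $y$ and any simplex $\tau$ of $\lk(y)$,
the cube $Q_\tau$ lifts to $X^+$ at $v$.
Write $Q_\tau=Q_\pi\times Q_\mu$, where $\pi$ consists of the edges of $\tau$
present at $v$ in $X$ and $\mu$ of the missing ones.
By Lemma~\ref{fill}, $Q_\pi$ has a lift $x\mapsto v_x$ to $X$ at $v$.
For $b\in\mu$, let $b_x$ be the label of the edge leaving $(x,0)$ parallel to the $b$-axis.
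Applying (P) along a path from $0$ to $x$ shows that $b_x$ is missing at $v_x$.
The lift is
\[ (x,1_\sigma)\longmapsto(v_x,\{b_x : b\in\sigma\}),\qquad \sigma\subset\mu. \]
Edges in the $\mu$-directions go to edges of the first kind in the definition of $X^+$,
and edges in the $\pi$-directions go to edges of the second kind.

Now fix a vertex $(v,\sigma)$ of $X^+$.
By \eqref{star}, the labels of the edges leaving it are the vertices of $\st(\sigma^*)$,
each occurring once. So $X^+$ is folded.
Suppose two of these labels, $\lambda_\sigma(a)$ and $\lambda_\sigma(b)$,
are adjacent in $\lk(z)$.
The vertices of $\sigma^*\cup\{\lambda_\sigma(a),\lambda_\sigma(b)\}$ are then pairwise adjacent,
so they form a simplex \emph{because $\lk(z)$ is flag}.
By \eqref{star}, $\tau=\sigma\cup\{a,b\}$ is a simplex as well.
The square we must lift is the face of $Q_\tau$ at $1_\sigma$ in the directions $a$ and $b$,
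and the lift of $Q_\tau$ above takes $1_\sigma$ to $(v,\sigma)$.
So $X^+$ is saturated.

To extend $\varphi$ over $(v,\sigma,a)$, lift $Q_{\sigma\cup\{a\}}$ to the cover $Y_H$
at $\varphi(v)$, and take the edge leaving $1_\sigma$ parallel to the $a$-axis.
Its origin lies in the lift of $Q_\sigma$, so depends only on $(v,\sigma)$.
An edge and its reverse are read in the same lifted cube, so this defines a map of graphs.
\end{proof}

\begin{prop}\label{cover}
Let $X$ be a nonempty connected saturated graph,
and let $\varphi\colon X\to Y_H^{(1)}$ be a map inducing a surjection $\pi_1(X)\to\pi_1(Y_H)$.
Then $\varphi$ extends to an isomorphism
\[ X\cup X^+\cup X^{++}\cup\dotsb\ \longrightarrow\ Y_H^{(1)}. \]
In particular, $\varphi$ is injective.
\end{prop}

\begin{proof}
By Lemma~\ref{thick}, the union is defined and saturated, and $\varphi$ extends to it.
The union is connected, folded and has no missing edges,
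so the extension is a covering of graphs.
By saturation, every lift of the boundary of a square of $Y_H$ is a closed path.
The covering therefore extends to a connected covering of the $2$-skeleton of $Y_H$.
It is surjective on fundamental groups, so it has one sheet.
\end{proof}

\section{Equivalences}

Recall from \cite{BKL} that a \emph{completion} of $\iota$ is a local isometry $Z\to Y$
obtained from $\iota$ as the direct limit of some sequence of folds,
cube identifications and cube attachments.
A cube identification merges two cubes with the same $1$-skeleton.
A cube attachment glues a copy of $Q_\tau$ along edges
that leave a common vertex and whose labels form $\tau$.

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
The algorithm produces $X_H$ by definition,
and $X_H$ is a factorization by Theorem~\ref{completion}.
Let $W$ be any factorization.
Theorem~\ref{completion} and the lifting criterion give based maps
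\[ \Gamma_S\longrightarrow\hat X\longrightarrow W^{(1)}\longrightarrow Y_H^{(1)}. \]
Since $\pi_1(\Gamma_S)$ surjects onto $\pi_1(Y_H)$,
Proposition~\ref{cover} shows that $\hat X\to Y_H^{(1)}$ is injective.
So $\hat X$ embeds in $W^{(1)}$, and filling in cubes embeds $X_H$ in $W$.
Two factorizations with this property have based maps to each other.
By (R), these maps are unique and mutually inverse.

Let $Z$ be a completion. Theorem~\ref{completion} gives a based map $X_H\to Z$.
A map to $X_H$ descends through folds and cube identifications
because $X_H\to Y$ is injective on links.
It extends over cube attachments because the images of the links are full.
So $\Gamma_S\to X_H$ induces a based map $Z\to X_H$.
By (R), the two maps are mutually inverse.
\end{proof}

\section{Consequences}

It remains to treat quasi-convex subgroups.
We use only two properties of a convex subcomplex of $\tilde Y$.
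It is connected, and if it contains two consecutive sides of a square
then it contains the other two, since both routes are geodesics.

\begin{proof}[Proof of Theorem~\ref{main}, part (3)]
Let $H$ act cocompactly on the convex subcomplex $C$.
Then $K=C^{(1)}/H$ is a finite, connected, saturated subgraph of $Y_H$.
Its preimage in $\tilde Y$ is connected, so $\pi_1(K)$ surjects onto $\pi_1(Y_H)$.
By Proposition~\ref{cover}, the finite saturated graphs
$K\subset K^+\subset K^{++}\subset\dotsb$ exhaust $Y_H^{(1)}$.
One of them, say $L$, contains the image of the finite graph $\Gamma_S$.
Then $\Fill(L)$ is a compact factorization, and $X_H$ embeds in it by part (1).
So $X_H$ is compact, and the algorithm halts by Theorem~\ref{completion}.
\end{proof}

This finishes the proof. We close with two remarks on the hypotheses of (3),
neither of which is used above.

\begin{remark}\label{locfin}
Part (3) is false without local finiteness.
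Let $T$ be a star with centre $c$ and leaves $\ell_n$ for $n\in\mathbb Z$.
Let $H=\mathbb Z$ act on $\tilde Y=\mathbb R\times T$
by translating the line and shifting the leaves, and put $Y=\tilde Y/H$.
Then $H$ acts cocompactly on the convex line $\mathbb R\times\{c\}$.
Take $q$ to be the image of $(0,\ell_0)$.
A connected saturated subgraph of $\tilde Y$ containing every $(n,\ell_n)$
is the whole $1$-skeleton. So $X_H=Y$, which is not compact.
\end{remark}

\begin{remark}
We have defined quasi-convexity as in \cite[Theorem 1.1]{BKL}.
One may instead ask that all combinatorial geodesics of $\tilde Y$ between points
of a vertex orbit $A$ of $H$ stay within some distance $R$ of $A$.
For compact $Y$, this implies convex cocompactness by \cite[Theorem H]{Haglund}.
For completeness, here is the standard argument using hyperplanes and the median $m$.

Let $x$ be a vertex of the convex hull of $A$, and fix $a_0\in A$.
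The edges at $x$ that lead closer to $a_0$ span a cube,
so they are dual to hyperplanes $\mathfrak h_1,\dotsc,\mathfrak h_k$ with $k\le\dim Y$.
Half-spaces are convex, so some $a_i\in A$ lies on the same side of $\mathfrak h_i$ as $x$.
Put $x_0=a_0$ and $x_i=m(x,x_{i-1},a_i)$.
A hyperplane separating $x$ from $x_k$ separates $x$ from all of $a_0,\dotsc,a_k$.
No hyperplane adjacent to $x$ does this, so $x_k=x$.
The median is $1$-Lipschitz in each variable,
and $m(x,a,a_i)$ lies on a geodesic from $a$ to $a_i$ for each $a\in A$.
Hence $d(x_i,A)\le d(x_{i-1},A)+R$, and so $d(x,A)\le R\dim Y$.
Thus $H$ acts cocompactly on the hull, and (3) holds under this definition too.
\end{remark}

\begin{thebibliography}{BCC+13}

\bibitem[BKL20]{BKL}
M.~Ben-Zvi, R.~Kropholler and R.~A.~Lyman.
Folding-like techniques for CAT(0) cube complexes. arXiv:2011.05374, 2020.

\bibitem[BCC+13]{BCCGO}
B.~Bre\v{s}ar, J.~Chalopin, V.~Chepoi, T.~Gologranc and D.~Osajda.
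Bucolic complexes. \emph{Adv. Math.} 243, 2013.

\bibitem[BH99]{BH}
M.~R.~Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[DL21]{DL}
P.~Dani and I.~Levcovitz.
Subgroups of right-angled Coxeter groups via Stallings-like techniques.
\emph{J. Comb. Algebra} 5, 2021.

\bibitem[GGT23]{GGT}
A.~Genevois, Y.~Guerch and R.~Tessera.
Folding median graphs. arXiv:2311.09751, 2023.

\bibitem[Hag08]{Haglund}
F.~Haglund. Finite index subgroups of graph products. \emph{Geom. Dedicata} 135, 2008.

\bibitem[HW08]{HW08}
F.~Haglund and D.~T.~Wise. Special cube complexes. \emph{Geom. Funct. Anal.} 17, 2008.

\bibitem[HW12]{HW12}
F.~Haglund and D.~T.~Wise.
A combination theorem for special cube complexes. \emph{Ann. of Math.} 176, 2012.

\bibitem[KMW17]{KMW}
O.~Kharlampovich, A.~Miasnikov and P.~Weil.
Stallings graphs for quasi-convex subgroups. \emph{J. Algebra} 488, 2017.

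\bibitem[Osa13]{Osajda}
D.~Osajda.
A combinatorial non-positive curvature I: weak systolicity. arXiv:1305.4661, 2013.

\bibitem[She21]{Shepherd}
S.~Shepherd. Imitator homomorphisms for special cube complexes. arXiv:2107.10925, 2021.

\bibitem[Sta83]{Stallings}
J.~R.~Stallings. Topology of finite graphs. \emph{Invent. Math.} 71, 1983.

\bibitem[Ste90]{Stephen}
J.~B.~Stephen. Presentations of inverse monoids. \emph{J. Pure Appl. Algebra} 63, 1990.

\end{thebibliography}
\end{document}
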